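\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{The entropy of random-free graphons, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatami and Norine proved that the entropy of an $n$-vertex sample from a
random-free graphon can exceed any prescribed subquadratic function, but is
$O(n\log n)$ when the graphon is a limit of graphs with a random-free hereditary
property. We give short proofs of both theorems. The first needs only a
first-moment computation. For the second, we bound the entropy of the sample by
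$n$ times the conditional entropy of one neighborhood and apply the Sauer--Shelah
lemma. No regularity lemma is used.
\end{abstract}

\maketitle

\section{Introduction}

A graph sampled from a graphon has two sources of randomness: the points assigned
to its vertices, and the coins that decide its edges. For a random-free graphon
only the first source is present, and the entropy of the sample is subquadratic in
the number of vertices. Hatami and Norine~\cite{HN} determined how large this
entropy can be, both in general and for limits of random-free hereditary
properties. The aim of this note is to give simpler proofs of their two theorems.

\subsection{Preliminaries}

Graphs are finite and simple, $[n]=\{1,\ldots,n\}$, and logarithms are binary. A
\emph{graphon} is a symmetric Borel function $W:[0,1]^2\to[0,1]$. To sample the
labeled graph $G(n,W)$ on $[n]$, choose independent uniform points
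$X_1,\ldots,X_n\in[0,1]$, and then join each pair $uv$ independently with
probability $W(X_u,X_v)$. For a graph $H$ on $[N]$, the graphon $W_H$ is the
indicator of the event that $\lceil Nx\rceil$ and $\lceil Ny\rceil$ are adjacent
in $H$.

A sequence of graphs $H_j$ with orders tending to infinity \emph{converges} to $W$
if, for each $n$, the distribution of $G(n,W_{H_j})$ tends to that of $G(n,W)$.
Repeated vertices have vanishing probability here, so every graph that $G(n,W)$
produces with positive probability is an induced subgraph of $H_j$ for large $j$.
Every sequence of graphs with orders tending to infinity has a subsequence that
converges to a graphon~\cite{LS06}.

For a random variable $Z$ with finitely many values, $\Ent(Z)$ is its Shannon
entropy, and $\Ent(Z\mid X)$ is the expected entropy of its conditional
distribution given $X$. We write $I(\cdot\,;\cdot\mid\cdot)$ for conditional
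mutual information. We use the basic rules for these quantities, which also hold
when the variables $X$ are continuous~\cite{Gray}. We also need the following
classical lemma.

\begin{lemma}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{lem:sauer}
If no projection of $S\subseteq\{0,1\}^m$ onto $k$ coordinates is all of
$\{0,1\}^k$, then $|S|\le\sum_{j<k}\binom mj\le(m+1)^{k-1}$.
\end{lemma}

\subsection{Graph properties and entropy}

A graphon is \emph{random-free} if its values lie in $\{0,1\}$ almost everywhere.
After a change on a null set we may, and do, assume that they lie in $\{0,1\}$
everywhere. By results of Aldous~\cite{Aldous} and
Janson~\cite[Theorem D.5]{Janson},
\begin{equation}\label{eq:subquadratic}
W\text{ is random-free}\iff \Ent(G(n,W))=o(n^2).
\end{equation}
Our two proofs use only the forward implication, which is elementary. Indeed, for
$0<\varepsilon\le1/2$, a random-free $W$ agrees off a set of measure at most
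$\varepsilon$ with a $\{0,1\}$-valued stepfunction, say with $q$ steps. Recording
the step of each $X_v$ and the pairs on which the two functions differ gives
$\Ent(G(n,W))\le n\log q+\binom n2h(\varepsilon)$, where $h$ is the binary entropy
function.

The first theorem says that the bound $o(n^2)$ cannot be improved.

\begin{theorem}[\cite{HN}]\label{thm:large}
For every $\alpha:\mathbb N\to\mathbb R_+$ tending to $0$, some random-free
graphon $W$ satisfies $\Ent(G(n,W))\ge\alpha(n)n^2$ for all sufficiently large
$n$.
\end{theorem}

A \emph{graph property} is a class of graphs closed under isomorphism. It is
\emph{hereditary} if it is closed under taking induced subgraphs, and
\emph{random-free} if every graphon that is a limit of its members is random-free.

\begin{theorem}[\cite{HN}]\label{thm:small}
For every random-free hereditary property $\QQ$ there is a constant $C$ such that
$\Ent(G(n,W))\le Cn\log n$ for all $n$ and all limits $W$ of graphs in $\QQ$.
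\end{theorem}

In~\cite{HN}, Theorem~\ref{thm:large} is proved by weighting an infinite graph
whose layers grow like a tower and applying the second moment method. Ackerman,
Freer and Patel~\cite{AFP} extend it to hypergraphs by a similar route.
Theorem~\ref{thm:small} is deduced in~\cite{HN} from the Lov\'asz--Szegedy
characterization of random-free properties~\cite{LS10} and the polynomial
regularity lemma of Alon, Fischer and Newman~\cite{AFN}, followed by continuity
estimates for entropy. For random geometric graphs, a bound of the same order
follows by counting the possible outcomes~\cite{VCB}. Counting fails in general,
since there may be $2^{\Omega(n^{2-\varepsilon})}$ outcomes~\cite[Section 4]{HN}.

Our main observation is that a known inequality, Lemma~\ref{lem:tensor}, lets us
count the possible neighborhoods of a single vertex instead, with all the other
points held fixed. This replaces both the regularity lemma and the continuity
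estimates. For the rest, one first-moment bound, Lemma~\ref{lem:digit}, gives both
Theorem~\ref{thm:large} and the part of the Lov\'asz--Szegedy characterization
that we need.

\begin{remark}
The word ``hereditary'' appears in the abstract of the journal version
of~\cite{HN} but is missing from the 2012 preprint. It cannot be omitted. Take $W$
from Theorem~\ref{thm:large} with $\alpha(n)=n^{-1/2}$, and let $\QQ$ consist of
the members of one sequence converging to $W$; such a sequence exists
by~\cite{LS06}. Every limit of graphs in $\QQ$ has the same sample distributions
as $W$. Thus $\QQ$ is random-free by~\eqref{eq:subquadratic}, although
$\Ent(G(n,W))\ge n^{3/2}$ for large $n$.
\end{remark}

\section{Proof of Theorem~\ref{thm:large}}

For $y\in(1/2,1]$, let $b_1(y),b_2(y),\ldots$ be the digits of the non-terminating
binary expansion of $2y-1$. When $y$ is uniform, these are independent fair bits.
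Let $\II=\{I_1,I_2,\ldots\}$ be a finite or countable partition of $(0,1/2]$ into
intervals. We call $W$ an \emph{$\II$-digit graphon} if
\[
W(x,y)=b_i(y)\qquad\text{whenever $x\in I_i$ and $y\in(1/2,1]$.}
\]
Nothing is required of $W$ on the two diagonal squares $(0,1/2]^2$ and
$(1/2,1]^2$. With dyadic intervals $I_i$, such a graphon appears in~\cite{LS10} as
an example whose neighborhood metric is not compact. The idea of conditioning so
as to expose independent fair bits comes from~\cite[Lemma 2.1]{HN}.

\begin{lemma}\label{lem:digit}
For every $\II$-digit graphon $W$ and every $n\ge2$,
\[
\Ent(G(n,W))\ge\frac{n^2}{8}\sum_{i:\,|I_i|\le1/n}|I_i|.
\]
\end{lemma}

\begin{proof}
Condition on the set $B=\{v:X_v>1/2\}$ and on the points $X_u$ with $u\notin B$.
Let $J$ be the set of indices $i$ such that $I_i$ contains one of these points,
and choose one such point $X_{u_i}$ for each $i\in J$. The points $X_v$ with
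$v\in B$ remain independent and uniform in $(1/2,1]$. So the indicators $b_i(X_v)$
of the edges $u_iv$, for $i\in J$ and $v\in B$, are $|B||J|$ independent fair
bits. Since conditioning does not increase entropy,
\[
\Ent(G(n,W))\ge\Ex\bigl[|B||J|\bigr]=\sum_{v,i}\Pr[v\in B,\ i\in J]
=\frac n2\sum_i\bigl(1-(1-|I_i|)^{n-1}\bigr).
\]
Finally, for $0\le p\le1/n$ we have
$1-(1-p)^{n-1}\ge(n-1)p-\binom{n-1}2p^2\ge(n-1)p/2\ge np/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The sequence $a_n=\min\{1/2,\ 1/n+8\sup_{m\ge n}\alpha(m)\}$ is positive and
non-increasing, starts at $1/2$, and tends to $0$. Form $\II$ by cutting each
nonempty interval $(a_{n+1},a_n]$ into finitely many intervals of length at most
$1/n$. Let $W$ be an $\II$-digit graphon that vanishes off the two off-diagonal
squares, so that $W$ is random-free. The intervals of length at most $1/n$ cover
$(0,a_n]$, and Lemma~\ref{lem:digit} gives $\Ent(G(n,W))\ge a_nn^2/8$. This is at
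least $\alpha(n)n^2$ as soon as $a_n<1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}

Say that a $k\times k$ zero-one matrix $M$ \emph{occurs} in a graph if there are
$2k$ distinct vertices $u_1,\ldots,u_k,v_1,\ldots,v_k$ such that $u_iv_j$ is an
edge exactly when $M_{ij}=1$. The next lemma is a form of one direction of the
characterization of Lov\'asz and Szegedy~\cite{LS10}. We derive it from
Lemma~\ref{lem:digit}.

\begin{lemma}\label{lem:matrix}
If $\QQ$ is a random-free hereditary property, then some square zero-one matrix
occurs in no graph of $\QQ$.
\end{lemma}

\begin{proof}
Suppose that every such matrix occurs. For $d\ge1$, put $k=d2^d$. Write the
strings of $\{0,1\}^d$ as columns in lexicographic order, and repeat each row
$2^d$ times and each column $d$ times, keeping the copies consecutive. The
resulting $k\times k$ matrix occurs in a graph of $\QQ$. By heredity it occurs in
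a graph $H_d\in\QQ$ with vertex set $[2k]$, with $u_i=i$ and $v_j=k+j$.

Then $W_{H_d}$ is a digit graphon for the partition of $(0,1/2]$ into $d$ equal
intervals, so Lemma~\ref{lem:digit} gives $\Ent(G(n,W_{H_d}))\ge n^2/16$ for
$2\le n\le2d$. Let $U$ be the limit of a subsequence of $(H_d)$. Entropy is
continuous on the distributions on a fixed finite set, and hence
$\Ent(G(n,U))\ge n^2/16$ for every $n\ge2$. By~\eqref{eq:subquadratic}, $U$ is not
random-free, a contradiction.
\end{proof}

The following inequality is known in information theory; see, for
example,~\cite[Lemma 4]{HRVG}. It is a version of the tensorization of
entropy~\cite[Chapter 4]{BLM}. We write $X_{<v}$, $X_{>v}$ and $X_{-v}$ for the
tuples of those $X_u$ with $u<v$, $u>v$ and $u\ne v$, respectively.

\begin{lemma}\label{lem:tensor}
If $Z$ takes finitely many values and is a function of independent random
variables $X_1,\ldots,X_n$, then
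\[
\Ent(Z)\le\sum_{v=1}^n\Ent(Z\mid X_{-v}).
\]
\end{lemma}

\begin{proof}
By the chain rule, $\Ent(Z)=I(Z;X_1,\ldots,X_n)=\sum_vI(Z;X_v\mid X_{<v})$, and
\[
I(Z;X_v\mid X_{<v})\le I(Z,X_{>v};X_v\mid X_{<v})
=I(X_{>v};X_v\mid X_{<v})+I(Z;X_v\mid X_{-v}).
\]
The first term on the right is zero by independence. The second equals
$\Ent(Z\mid X_{-v})$, because $X_{-v}$ and $X_v$ together determine $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $M$ be a $k\times k$ matrix given by Lemma~\ref{lem:matrix}, and let $W$ be a
limit of graphs in $\QQ$. Then $W$ is $\{0,1\}$-valued, and almost surely $M$ does
not occur in $G(2k,W)$. For $x\in[0,1]^m$, let $S(x)\subseteq\{0,1\}^m$ be the
support of the random vector
\[
\bigl(W(x_1,Y),\ldots,W(x_m,Y)\bigr),\qquad\text{where $Y$ is uniform in $[0,1]$.}
\]

If $x\in[0,1]^k$ and $S(x)=\{0,1\}^k$, then $k$ independent copies of this vector
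form the columns of $M$ with positive probability. By Fubini's theorem, the set of
such $x$ is therefore null. Now, for $x\in[0,1]^m$, the projection of $S(x)$ onto
a set $T$ of coordinates is $S((x_i)_{i\in T})$. Hence, for almost every $x$, no
projection onto $k$ coordinates is all of $\{0,1\}^k$, and Lemma~\ref{lem:sauer}
gives $|S(x)|\le(m+1)^{k-1}$.

The graph $G(n,W)$ is a function of $X_1,\ldots,X_n$. Given $X_{-v}$, the only
part of it left to chance is the neighborhood of $v$, whose indicator vector is
supported on $S(X_{-v})$. By Lemma~\ref{lem:tensor},
\begin{equation}\label{eq:main}
\Ent(G(n,W))\le\sum_{v=1}^n\Ex\log|S(X_{-v})|\le(k-1)\,n\log n.
\end{equation}
Since $k$ depends only on $\QQ$, the proof is complete.
\end{proof}

\section{Concluding remarks}

\noindent{\bf 1.} For every random-free graphon $W$, Lemma~\ref{lem:tensor}
determines the entropy of $G(n,W)$ to within a factor of two. Let $r(m)$ be the
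conditional entropy of $(W(X_i,X_{m+1}))_{i\in[m]}$ given $X_1,\ldots,X_m$, with
$r(0)=0$. Then
\begin{equation}\label{eq:twosided}
\frac n2\,r(n-1)\le\sum_{m=0}^{n-1}r(m)\le\Ent(G(n,W))\le n\,r(n-1).
\end{equation}
The last inequality is Lemma~\ref{lem:tensor}. The middle one is the chain rule,
since $X_1,\ldots,X_m$ determine the graph induced on $[m]$; a similar bound is
used in~\cite{VCB} for geometric graphs. The first follows by summing the
inequalities $r(n-1)\le r(m)+r(n-1-m)$, which hold by subadditivity of entropy.

\vskip10pt
\noindent{\bf 2.} Inequality~\eqref{eq:main} uses only that $W$ is random-free and
that some $k\times k$ matrix almost surely does not occur in $G(2k,W)$. For $k=2$
it is asymptotically sharp. Let $W$ be the indicator of $x+y>1$, in whose samples
the $2\times2$ identity matrix never occurs. Two new points $Y,Y'$ have the same
neighbors among $X_1,\ldots,X_m$ exactly when no $X_i$ lies between $1-Y$ and
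$1-Y'$, up to an event of probability zero. This happens with probability
$2/(m+2)$, so Jensen's inequality gives $r(m)\ge\log((m+2)/2)$.
By~\eqref{eq:twosided},
\[
\Ent(G(n,W))\ge\log\bigl((n+1)!\bigr)-n=n\log n-O(n).
\]

\end{document}
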